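\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lle}{\langle\!\langle}
\newcommand{\rre}{\rangle\!\rangle}

\begin{document}

\title[A Short Proof of the CMG Formula]{A Short Proof of the Cameron-Martin-Girsanov Formula for Cylindrical Martingale Problems}
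\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cylindrical martingale problem, L\'evy generator, Cameron-Martin-Girsanov formula, pasting, explosion}

\begin{abstract}
We give a short proof of Criens' Cameron-Martin-Girsanov theorem for L\'evy-type martingale problems on separable reflexive Banach spaces, under the original assumptions and with the explicit density. The proof has two parts: a pasting identity, which is checked by Fubini's theorem at deterministic times, and a construction of the density from its square root, which needs only square integrable integrands. The strong Markov property is a by-product.
\end{abstract}

\maketitle

\section{Introduction}
We consider two generalized martingale problems (GMPs) on a separable reflexive Banach space. Their L\'evy-type generators share an unbounded linear part and a diffusion coefficient, and they differ in the drift and the jump kernel. Criens \cite[Theorem 3.5]{C} proved that if the second problem is well-posed, then its solution is obtained from any solution of the first by an explicit Cameron-Martin-Girsanov (CMG) formula. The argument fills Sections 4.1--4.3 of \cite{C}. The purpose of this article is to prove the same theorem with less machinery.

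In Section \ref{sec:markov} we state a pasting identity for well-posed problems. Local uniqueness and the strong Markov property are two special cases of it. In Section~\ref{sec:cmg} we state the CMG theorem. Both results are proved on the path space of \cite{C} and, by the same argument, on a larger space which permits explosion, as in the correction \cite{Ccor}.

We briefly review related work. Martingale problems on Banach spaces with continuous paths were studied by Kunze \cite{Ku}. The closest finite-dimensional result is due to Cheridito, Filipovi\'c and Yor \cite{CFY}. They allow killing, assume well-posedness for all initial laws and an entropy-type condition, and quote both local uniqueness and a criterion for uniform integrability. Criens and Glau \cite{CG} avoid local uniqueness in finite dimensions by means of an extension theorem for consistent measures. That method needs the larger path space, and it yields a solution of the second problem only when a solution of the first is given.

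The proofs are in Section \ref{sec:proofs}. Like \cite{CFY,C}, we follow the plan of Jacod and M\'emin \cite{JM}: change the measure up to a stopping time and identify the result by uniqueness. Three changes make the plan shorter to carry out.

First, we paste on a product space and localize by pure exit times. The test martingales are then additive under pasting, and the pasting time is a constant once the first path is fixed. This removes the conditioning at stopping times, the Courr\`ege-Priouret decomposition and the proof that the pasted measure is well defined.

Second, we start from $\sqrt Y-1$ instead of $Y-1$, where $Y$ is the density between the jump kernels. The hypothesis of the theorem says that the resulting martingale has a bounded bracket. One algebraic identity then produces the density together with an integrable bound for its supremum. The continuous part is a plain $L^2$-limit. We need neither an extension theorem for cylindrical martingales nor the integrability criterion \cite[Theorem 8.25]{J79}.

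Third, we change the measure directly in the test martingales, by integration by parts. Characteristics under the new measure and Girsanov's theorem for random measures do not appear.

The individual devices have classical sources; our contribution is the short route through them. Pasting and the measurability argument go back to Stroock and Varadhan \cite[Theorem 6.1.2, Exercise 6.7.4]{SV}, and countable families of test functions are used in \cite{C,Ku}. The identity for the square of a stochastic exponential and the resulting $L^2$-bound are due to L\'epingle and M\'emin \cite[Section II]{LM}, see also \cite[Lemma 7.4]{PR}. The cutoff argument and the idea of working with the test martingales are taken from \cite[Sections 3 and 4]{CFY}. As in \cite{C}, the jump compensator is identified through finite-dimensional projections.

\section{Generalized Martingale Problems}\label{sec:gmp}
Throughout, $\B$ is a real separable reflexive Banach space, so that its dual $\B^*$ is separable. A function on $\B$ is called \emph{locally bounded} if it is bounded on bounded sets. We add an isolated point $\Delta$, write $\B_\Delta\triangleq\B\cup\{\Delta\}$ and $\|\Delta\|\triangleq\infty$, and let real functions vanish at $\Delta$.

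For $\omega\colon[0,\infty)\to\B_\Delta$ put $\tau_\Delta(\omega)\triangleq\inf(t\colon\omega(t)=\Delta)$. Let $\Omega^e$ be the set of paths which are c\`adl\`ag in $\B$ on $[0,\tau_\Delta)$ and equal to $\Delta$ on $[\tau_\Delta,\infty)$. Let $\Omega^c\subset\Omega^e$ consist of the paths which also have a left limit in $\B$ at $\tau_\Delta$ whenever $0<\tau_\Delta<\infty$. The space used in \cite{C} is $\Omega^c$. Solutions can explode only on the larger space, see \cite{Ccor}. \emph{We fix $\Omega\in\{\Omega^c,\Omega^e\}$.}

We write $X$ for the coordinate process, $\theta_t$ for the shifts, $\cF\triangleq\sigma(X_s,s\ge0)$ and $\cF_t\triangleq\sigma(X_s,s\le t)$. The filtrations $(\cF_t)$ and $(\cF_{t+})$ are denoted by $\F$ and $\F^+$. By right-continuity, $\cF$ and each $\cF_t$ are countably generated. Moreover, $(\Omega,\cF)$ is standard Borel. Indeed,
\[
\omega\mapsto\Big(\tau_\Delta(\omega),\ t\mapsto\omega\big(\tfrac{t}{1+t/\tau_\Delta(\omega)}\big)\Big)
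\]
is a bimeasurable bijection from $\Omega^e\cap\{\tau_\Delta>0\}$ onto $(0,\infty]\times D([0,\infty),\B)$, and $\Omega^c$ is measurable in $\Omega^e$ by Cauchy's criterion along rational times.

The running supremum of $\|X\|$ is adapted and right-continuous. Hence
\[
\tau_n^*\triangleq\inf\Big(t\colon\sup_{s\le t}\|X_s\|\ge n\Big),\qquad\tau_n\triangleq\tau^*_n\wedge n
\]
are $\F$-stopping times. Both sequences increase to $\tau_\Delta$, and $\|X_s\|<n$ for $s<\tau_n^*$.

The parameters $(A,b,a,K)$ of a GMP are as follows.
\begin{enumerate}
\item[(i)] $A$ is a closed, densely defined linear operator on $\B$. By reflexivity, the domain $D(A^*)$ of its adjoint is norm dense in $\B^*$, see \cite[Theorem III.5.29]{Ka}.
\item[(ii)] $b\colon\B\to\B$ is Borel.
\item[(iii)] Each $a(x)\colon\B^*\to\B$ is a bounded, symmetric and positive linear operator, and $x\mapsto a(x)y^*$ is Borel for every $y^*\in\B^*$.
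\item[(iv)] $K$ is a Borel kernel on $\B$ with $K(\cdot,\{0\})=0$.
\item[(v)] For every $\epsilon>0$ the following function of $x$ is locally bounded:
\[
\|b(x)\|+\|a(x)\|+K(x,\{\|y\|\ge\epsilon\})+\sup_{\|y^*\|\le1}\int_{\|y\|\le\epsilon}\la y,y^*\ra^2K(x,\dd y).
\]
\end{enumerate}
In \cite{C}, condition (v) is phrased equivalently in terms of bounded sequences in $\B^*$. We also fix a truncation function $h\colon\B\to\B$, i.e.\ a bounded Borel map which is the identity near the origin.

A \emph{projection} is a map $\pi=(\la\cdot,y_1^*\ra,\dots,\la\cdot,y_d^*\ra)$ with $d\in\N$ and $y_i^*\in D(A^*)$. Let $\cC$ be the set of all $f=g\circ\pi$ with $g\in C^2_c(\R^d)$. Let $\cC_b$ be the corresponding set for $g\in C_b^2(\R^d)$, where $g$ and its first two derivatives are bounded. For such $f$ set
\[
\nabla f(x)\triangleq\sum_i\partial_ig(\pi x)y_i^*,\qquad\delta f(x,y)\triangleq f(x+y)-f(x),
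\]
and
\begin{equation}\label{eq:gen}
\begin{split}
\cK f(x)\triangleq{}&\la x,A^*\nabla f(x)\ra+\la b(x),\nabla f(x)\ra+\frac12\sum_{i,j}\la a(x)y_i^*,y_j^*\ra\,\partial^2_{ij}g(\pi x)\\
&+\int\big(\delta f(x,y)-\la h(y),\nabla f(x)\ra\big)K(x,\dd y).
\end{split}
\end{equation}
The test processes are
\[
M^{f,n}_t\triangleq f(X_{t\wedge\tau_n^*})-f(X_0)-\int_0^{t\wedge\tau_n^*}\cK f(X_s)\,\dd s.
\]

\begin{definition}
A probability measure $P$ on $(\Omega,\cF)$ \emph{solves the GMP} $(A,b,a,K)$ if $M^{f,n}_{\cdot\wedge\tau_n}$ is a local $(\F,P)$-martingale for all $f\in\cC$ and $n\in\N$. Its \emph{initial law} is $P\circ X_0^{-1}$. The GMP is \emph{well-posed} if for every $x\in\B_\Delta$ exactly one solution satisfies $P(X_0=x)=1$.
\end{definition}

The solutions with initial law $\eta$ form the set called $\mathcal M(A,b,a,K,\eta,\tau_\Delta-)$ in \cite{C}.

\section{Main Results}
\subsection{Pasting and the Markov Property}\label{sec:markov}

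\begin{proposition}\label{prop:paste}
Let the GMP $(A,b,a,K)$ be well-posed with solutions $P_x$, and let $\eta$ be a probability measure on $\B_\Delta$.
\begin{enumerate}
\item[\textup{(i)}] The map $x\mapsto P_x$ is Borel, and $P_\eta\triangleq\int P_x\,\eta(\dd x)$ is the only solution with initial law $\eta$.
\item[\textup{(ii)}] Let $\xi$ be a finite $\F$-stopping time. Let $R$ be a probability measure on $(\Omega,\cF)$ with initial law $\eta$ under which $M^{f,n}_{\cdot\wedge\xi}$ is an $\F$-martingale for all $f\in\cC$ and $n\in\N$. Then
\begin{equation}\label{eq:paste}
P_\eta\big(G\cap\theta_\xi^{-1}F\big)=E^R\big[\1_GP_{X_\xi}(F)\big],\qquad G\in\cF_\xi,\ F\in\cF.
\end{equation}
\end{enumerate}
\end{proposition}

The choice $F=\Omega$ gives local uniqueness: $R=P_\eta$ on $\cF_\xi$. The choice $R=P_\eta$, which is allowed by Lemma \ref{lem:approx} below, gives the strong Markov property of \cite[Theorem 3.2]{C}. For a stopping time which may be infinite, apply it to $\xi\wedge k$ and $G\cap\{\xi\le k\}$ and let $k\to\infty$.

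\subsection{The Cameron-Martin-Girsanov Formula}\label{sec:cmg}
Let $c\colon\B\to\B^*$ and $Y\colon\B\times\B\to(0,\infty)$ be Borel maps such that
\[
H(x)\triangleq\frac14\la a(x)c(x),c(x)\ra+\int\Big(\sqrt{Y(x,y)}-1\Big)^2K(x,\dd y)
\]
is locally bounded. Let $(A,b',a,K')$ be a second set of parameters as in Section~\ref{sec:gmp}, where $K'(x,\dd y)=Y(x,y)K(x,\dd y)$ and
\begin{equation}\label{eq:b'}
\la b'(x),y^*\ra=\la b(x)+a(x)c(x),y^*\ra+\int\la h(y),y^*\ra(Y(x,y)-1)K(x,\dd y)
\end{equation}
for all $y^*\in\B^*$, with an absolutely convergent integral. These are the assumptions of \cite[Section 3.2]{C}.

Before time $\tau_\Delta$ we define the random measures
\[
\mu^X\triangleq\sum_{s>0}\1_{\{\Delta X_s\ne0\}}\varepsilon_{(s,\Delta X_s)},\qquad\nu^X(\dd s,\dd y)\triangleq K(X_{s-},\dd y)\,\dd s,
\]
where $\varepsilon$ is the Dirac measure. Integration against a random measure is denoted by~$\star$. Inside time integrals, a suppressed state variable is always $X_{s-}$.

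\begin{theorem}[{\cite[Theorem 3.5]{C}}]\label{thm:main}
Let the GMP $(A,b',a,K')$ be well-posed and let $\eta$ be a probability measure on $\B$. Then this GMP has exactly one solution $Q$ with initial law $\eta$. If $P$ solves the GMP $(A,b,a,K)$ with initial law $\eta$, then there is a non-negative local $(\F^+,P)$-martingale $Z^*$ starting at $1$ such that
\begin{equation}\label{eq:cmg}
Q(G\cap\{\rho<\tau_\Delta\})=E^P\big[Z^*_\rho\1_{G\cap\{\rho<\tau_\Delta\}}\big]
\end{equation}
for every $\F$-stopping time $\rho$ and every $G\in\cF_\rho$. Up to $P$-indistinguishability,
\begin{equation}\label{eq:Z}
Z^*_{\cdot\wedge\tau_n}=Z^n\triangleq\cE\Big(\int_0^{\cdot\wedge\tau_n}\la\dd X^c_s,c(X_{s-})\ra+(Y-1)\star(\mu^X-\nu^X)_{\cdot\wedge\tau_n}\Big)
\end{equation}
and $Z^*=\lim_nZ^n$. Each $Z^n$ is a strictly positive, uniformly integrable martingale.
\end{theorem}

Here $\cE$ is the stochastic exponential and $X^c$ is the cylindrical continuous martingale part of $X$. Both integrals in \eqref{eq:Z} are constructed in Section \ref{sec:density}.

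\section{Proofs}\label{sec:proofs}
\subsection{Preparations}
\subsubsection{Textbook Facts}
Besides basic stochastic calculus for real semimartingales, we use the following three results. In (F2) and (F3) the filtration satisfies the usual conditions.
\begin{enumerate}
\item[(F1)] A map between standard Borel spaces is Borel if its graph is Borel. The probability measures on a standard Borel space form a standard Borel space for the $\sigma$-field generated by the maps $P\mapsto P(G)$. See \cite[Theorem 14.12, Section 17.E]{Ke}.
\item[(F2)] Let $V$ be an adapted c\`adl\`ag process in $\R^d$. Let $(\beta_s,\gamma_s,F_s)$ be a predictable process of L\'evy triplets, relative to a truncation function $\kappa$, such that $|\beta|+|\gamma|+\int(1\wedge|z|^2)F(\dd z)$ is bounded. Denote the corresponding L\'evy generators by $\mathcal L_s$. If $g(V)-\int_0^\cdot\mathcal L_sg(V_{s-})\,\dd s$ is a local martingale for all $g\in C_b^2(\R^d)$, then $V$ is a semimartingale, $\lle V^c\rre=\int_0^\cdot\gamma_s\,\dd s$, and the jump measure of $V$ has compensator $F_s(\dd z)\,\dd s$. See \cite[Theorem II.2.42]{JS}.
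\item[(F3)] Let the jump measure $\mu$ of an adapted c\`adl\`ag process $V$ in $\B$ have a compensator $\nu$ which is absolutely continuous in time. For predictable $w$, the integral $w\star(\mu-\nu)$ is by definition the purely discontinuous local martingale which starts at $0$ and has the jumps $w(t,\Delta V_t)\1_{\{\Delta V_t\neq0\}}$, provided there is one. If $E[w^2\star\nu_\infty]<\infty$, then it exists, is square integrable and has the predictable bracket $w^2\star\nu$. See \cite[Definition II.1.27, Theorem II.1.33]{JS}.
\end{enumerate}

\subsubsection{Changing the Test Functions}

\begin{lemma}\label{lem:approx}
For $f\in\cC_b$, the process $M^{f,n}$ is bounded on each set $\Omega\times[0,t]$. There is a countable set $\cD\subset\cC$ such that, for every probability measure $P$, the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $P$ solves the GMP $(A,b,a,K)$.
\item[\textup{(b)}] $M^{f,n}$ is an $(\F,P)$-martingale for all $f\in\cD$ and $n\in\N$.
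\item[\textup{(c)}] $M^{f,n}$ is an $(\F,P)$-martingale for all $f\in\cC_b$ and $n\in\N$.
\end{enumerate}
In this case $P(\tau_n<\tau_\Delta)=P(X_0\in\B)$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $h(y)=y$ for $\|y\|\le\epsilon$. By Taylor's formula, the integrand in \eqref{eq:gen} is bounded in absolute value by
\begin{equation}\label{eq:taylor}
C\big(|\pi y|^2\1_{\{\|y\|\le\epsilon\}}+\1_{\{\|y\|>\epsilon\}}\big).
\end{equation}
So $\cK f$ is locally bounded by (v), which gives the first claim. All these bounds depend on $f$ only through $d$ and upper bounds for $\|g\|_{C^2}$ and the graph norms $\|y_i^*\|+\|A^*y_i^*\|$.

Now let $f_k=g_k\circ\pi_k$, where the $d$ functionals in $\pi_k$ converge to those in $\pi$ in graph norm, $\sup_k\|g_k\|_{C^2}<\infty$, and $g_k\to g$ locally uniformly together with two derivatives. The majorants \eqref{eq:taylor} for $f_k$, taken with a common $C$, converge in $L^1(K(x,\cdot))$, because $y^*\mapsto\la\cdot,y^*\ra\1_{\{\|\cdot\|\le\epsilon\}}$ is a bounded operator into $L^2(K(x,\cdot))$ by (v). The generalized dominated convergence theorem yields $\cK f_k\to\cK f$ pointwise. Thus $M_t^{f_k,n}\to M_t^{f,n}$ pointwise and boundedly, and the martingale property passes to the limit.

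The space $C_c^2(\R^d)$ is separable in the $C^2$-norm. So is $D(A^*)$ in the graph norm, as it embeds isometrically into $\B^*\times\B^*$. Form $\cD$ from countable dense subsets of these spaces, for all $d$. The previous paragraph leads from $\cD$ to $\cC$. It also leads from $\cC$ to $\cC_b$, if we take $g_k=g\,\chi(\cdot/k)$ with $\chi\in C_c^2(\R^d)$ equal to $1$ near $0$. Hence (b) implies (c). Clearly (c) implies (a). Under (a), the bounded process $M^{f,m}_{\cdot\wedge\tau_m}$ is a martingale. For $m\ge n$, stopping it at $\tau_n^*$ gives $M^{f,n}$ on $[0,m]$, and (b) follows.

Finally, $g=1$ gives $f=\1_\B$ and $\cK f=0$, so the last claim reads $E^P[M^{f,n}_n]=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:paste}}
(i). By Lemma \ref{lem:approx} and right-continuity, $P$ is a solution if and only if it satisfies the countably many equations
\begin{equation}\label{eq:count}
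E^P\big[\1_G\big(M_t^{f,n}-M_s^{f,n}\big)\big]=0,
\end{equation}
where $f\in\cD$, $n\in\N$, $s<t$ are rational and $G$ runs through a countable algebra generating $\cF_s$. The pairs $(x,P)$ which satisfy \eqref{eq:count} and $P(X_0=x)=1$ therefore form a Borel set. This set is the graph of $x\mapsto P_x$, so the map is Borel by (F1). Integrating \eqref{eq:count} shows that $P_\eta$ is a solution.

Let $P$ be any solution with initial law $\eta$, and let $R_x$ be its regular conditional distribution given $X_0=x$. Under $P$, equation \eqref{eq:count} stays true when $G$ is intersected with a set in $\sigma(X_0)$. Hence, for $\eta$-a.a.\ $x$, the measure $R_x$ satisfies all the equations and starts at $x$. Thus $R_x=P_x$ for these $x$, and $P=P_\eta$.

\smallskip
(ii). Equip the set of pairs $(\omega,\omega')$ with $\omega'(0)=X_\xi(\omega)$ with the probability measure $R(\dd\omega)P_{X_\xi(\omega)}(\dd\omega')$. Write $u=\xi(\omega)$ and define an $\Omega$-valued random variable $W$ by
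\[
W(t)\triangleq\begin{cases}\omega(t),&t\le u,\\ \omega'(t-u),&t\ge u.\end{cases}
\]
If $\tau_n^*(\omega)\le u$, then $\tau_n^*(W)=\tau_n^*(\omega)$. Otherwise $\tau_n^*(W)=u+\tau_n^*(\omega')$. Consequently, for $f\in\cC$,
\begin{equation}\label{eq:add}
M^{f,n}_t(W)=M^{f,n}_{t\wedge u}(\omega)+\1_{\{u<\tau_n^*(\omega)\}}M^{f,n}_{(t-u)^+}(\omega').
\end{equation}

Take $s<t$ and $G\in\cF_s$, and multiply the increment of \eqref{eq:add} over $[s,t]$ by $\1_G(W)$. The increment of the first term vanishes unless $u>s$, and then $\1_G(W)=\1_G(\omega)$. Its contribution has mean zero by the hypothesis on $R$. For the second term, fix $\omega$. Then $u$ is a constant, and $\1_G(W)$ is an $\cF_{(s-u)^+}$-measurable function of $\omega'$. The integral over $\omega'$ vanishes, because $M^{f,n}$ is a $P_{X_\xi(\omega)}$-martingale. By Fubini's theorem, the law of $W$ satisfies \eqref{eq:count}. Its initial law is $\eta$, so it equals $P_\eta$ by (i).

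Now let $G\in\cF_\xi$. For a fixed pair $(\omega,\omega')$, the sets $\{\xi=u\}$ and $G\cap\{\xi=u\}$ lie in $\cF_u$, and $W=\omega$ on $[0,u]$. Hence $\xi(W)=u$, $\1_G(W)=\1_G(\omega)$ and $\theta_\xi W=\omega'$. Both sides of \eqref{eq:paste} are therefore the probability of $\{\omega\in G,\ \omega'\in F\}$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
Existence and uniqueness of $Q$ follow from Proposition \ref{prop:paste} (i). Let $P$ be as in the theorem. We work with the usual $P$-augmentation $\F^P$ of $\F$, for which the right-continuous martingales $M^{f,n}$ remain martingales.

\emph{In Sections \ref{sec:comp}--\ref{sec:change}, $n$ is fixed and all processes and random measures are stopped at $\tau_n$.} By Lemma \ref{lem:approx}, $X$ is then a.s.\ a c\`adl\`ag process in $\B$. Since $\tau_n\le n$ and $\|X_{s-}\|\le n$ on $(0,\tau_n]$, time integrals of locally bounded functions of $X_-$ are uniformly bounded. We also fix a sequence $(e_j^*)_{j\in\N}\subset D(A^*)$ which is dense in $\B^*$ and has $e_1^*=0$.

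\subsubsection{Brackets and Jumps}\label{sec:comp}

\begin{lemma}\label{lem:comp}
For $y^*\in D(A^*)$, the process $\la X,y^*\ra$ is a semimartingale. The continuous martingale parts $X^c(y^*)$ satisfy $\lle X^c(y^*),X^c(z^*)\rre=\int_0^\cdot\la ay^*,z^*\ra\,\dd s$. The compensator of $\mu^X$ is $\nu^X$.
\end{lemma}

\begin{proof}
Let $\pi$ be a projection. By Lemma \ref{lem:approx} (c), we may apply (F2) to $V=\pi X$. On $(0,\tau_n]$, the measure $F$ is the image of $K(X_-,\cdot)$ under $\pi$, restricted to $\R^d\setminus\{0\}$, while $\gamma^{ij}=\la ay_i^*,y_j^*\ra$ and
\[
\beta^i=\la X_-,A^*y_i^*\ra+\la b,y_i^*\ra+\int\big(\kappa^i(\pi y)-\la h(y),y_i^*\ra\big)K(X_-,\dd y).
\]
The last integrand is bounded and vanishes near $0$, so (v) gives the required bounds. This proves the first two claims. It also shows that the measures $P\otimes\mu^X$ and $P\otimes\nu^X$ agree on $\Gamma\times\pi^{-1}(S)$ whenever $\Gamma$ is predictable and $S\subset\R^d\setminus\{0\}$ is Borel.

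The $e_j^*$ generate the Borel $\sigma$-field of $\B$, and the sets $B_j\triangleq\{|\la\cdot,e_j^*\ra|>1\}$ cover $\B\setminus\{0\}$. Adding $e_j^*$ to the coordinates of $\pi$, we see that the two measures agree on all sets $\Gamma\times(B_j\cap\pi^{-1}(S))$, now with arbitrary Borel $S$. These sets form an intersection stable generator on $\Omega\times[0,\infty)\times B_j$. The common total mass there is finite by (v), since $B_j$ is bounded away from $0$. Hence the measures agree on all predictable subsets of $\Omega\times[0,\infty)\times B_j$, for every $j$. Neither charges $\{y=0\}$, and $\nu^X$ is predictable, so the last claim follows.
\end{proof}

\subsubsection{The Density and Its Square Root}\label{sec:density}
For a Borel map $\varphi\colon\B\to D(A^*)$ with finite range, put
\[
I(\varphi)\triangleq\sum_{y^*\in\varphi(\B)}\int_0^\cdot\1_{\{\varphi(X_{s-})=y^*\}}\,\dd X^c_s(y^*).
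\]
By Lemma \ref{lem:comp}, $\lle I(\varphi),I(\psi)\rre=\int_0^\cdot\la a\varphi,\psi\ra\,\dd s$. Let $c_k(x)$ be the first of $e_1^*,\dots,e_k^*$ which is closest to $c(x)$ in the seminorm $\la a(x)\cdot,\cdot\ra^{1/2}$. Then $\la a(c-c_k),c-c_k\ra$ decreases to $0$ pointwise. Since $e_1^*=0$, it is at most $\la ac,c\ra\le4H$. By dominated convergence, $I(c_k)$ converges in $L^2$ to a continuous martingale $L$ with
\begin{equation}\label{eq:L}
\lle L\rre=\int_0^\cdot\la ac,c\ra\,\dd s,\qquad\lle L,X^c(y^*)\rre=\int_0^\cdot\la ac,y^*\ra\,\dd s.
\end{equation}
This is the integral $\int_0^\cdot\la\dd X_s^c,c(X_{s-})\ra$ in \eqref{eq:Z}. It agrees with the integral of \cite{MR} used in \cite{C}, because the latter extends $I$ and is continuous under the convergence just described.

\begin{lemma}\label{lem:root}
The local martingale $N\triangleq L+(Y-1)\star(\mu^X-\nu^X)$ is well defined. The process $Z^n=\cE(N)$ is a strictly positive martingale with $E^P[\sup_tZ^n_t]<\infty$.
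\end{lemma}

\begin{proof}
By (F3) and \eqref{eq:L},
\[
U\triangleq\tfrac12L+\big(\sqrt Y-1\big)\star(\mu^X-\nu^X)
\]
is a square integrable martingale, and $\lle U\rre=\int_0^\cdot H\,\dd s$ is bounded by a constant $C$. The martingale $[U]-\lle U\rre$ has finite variation, so it is purely discontinuous. Therefore the martingale $2U+[U]-\lle U\rre$ has the continuous part $L$. Its jumps are
\[
(1+\Delta U)^2-1=(Y(X_-,\Delta X)-1)\1_{\{\Delta X\ne0\}}>-1.
\]
By the definition in (F3), $N$ exists and equals $2U+[U]-\lle U\rre$. In particular, $Z^n$ is a strictly positive local martingale. Yor's product formula gives $\cE(U)^2=\cE(2U+[U])$. Since $\lle U\rre$ is continuous, we obtain
\[
Z^n=\cE(U)^2e^{-\lle U\rre}.
\]
As $Z^n$ is a supermartingale, $E^P[\cE(U)_\sigma^2]\le e^CE^P[Z^n_\sigma]\le e^C$ for every stopping time $\sigma$. Doob's inequality along a localizing sequence for $\cE(U)$ yields
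\[
E^P\Big[\sup_tZ^n_t\Big]\le E^P\Big[\sup_t\cE(U)_t^2\Big]\le4e^C.\qedhere
\]
\end{proof}

\subsubsection{The Local Change of Measure}\label{sec:change}

\begin{lemma}\label{lem:change}
The probability measure $R\triangleq Z^n_{\tau_n}\cdot P$ coincides with $Q$ on $\cF_{\tau_n}$.
\end{lemma}

\begin{proof}
Let $f=g\circ\pi\in\cC$ and $M\triangleq M^{f,n}_{\cdot\wedge\tau_n}$. Let $\cK'$ and $M'$ be the analogues of $\cK$ and $M$ for $(A,b',a,K')$. The function $\delta f$ is bounded, and $\int\delta f(\cdot,y)^2K(\cdot,\dd y)$ is locally bounded by (v). From $|Y-1|\le(\sqrt Y-1)^2+2|\sqrt Y-1|$ and the Cauchy-Schwarz inequality we deduce that $|(Y-1)\delta f|\star\nu^X$ is bounded. By \eqref{eq:b'}, the terms containing $h$ cancel in $\cK'f-\cK f$, which leaves
\[
D\triangleq M-M'=\int_0^\cdot\la ac,\nabla f\ra\,\dd s+(Y-1)\delta f\star\nu^X.
\]
The jumps of $M$ are $\delta f(X_-,\Delta X)$. By It\^o's formula, its continuous martingale part is $\sum_i\int_0^\cdot\partial_ig(\pi X_{s-})\,\dd X_s^c(y_i^*)$. Together with \eqref{eq:L}, this gives
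\[
[N,M]=\int_0^\cdot\la ac,\nabla f\ra\,\dd s+(Y-1)\delta f\star\mu^X.
\]
So $[N,M]-D$ is a martingale by Lemma \ref{lem:comp}. Since $D$ is continuous and of finite variation, integration by parts yields
\[
\dd(Z^nM')=M'_-\,\dd Z^n+Z^n_-\,\dd M+Z^n_-\,\dd\big([N,M]-D\big).
\]
Thus $Z^nM'$ is a local martingale. It is dominated by a multiple of $\sup_tZ_t^n$, so it is a martingale. By Bayes' rule, the $\F$-adapted process $M'$ is an $(\F,R)$-martingale, and it remains one when stopped at any $\tau_m^*$. As $Z_0^n=1$, the initial law of $R$ is $\eta$. Now apply \eqref{eq:paste} to the GMP $(A,b',a,K')$ with $\xi=\tau_n$ and $F=\Omega$.
\end{proof}

\subsubsection{Passing to the Limit}
The construction commutes with stopping, so $Z^{n+1}_{\cdot\wedge\tau_n}=Z^n$. The sequence $(Z^n_{\tau_n})_{n\in\N}$ is a non-negative martingale and converges a.s. Hence, outside one null set, $Z_t^*\triangleq\lim_nZ^n_t$ exists for all $t$, and $Z^*_{\cdot\wedge\tau_n}=Z^n$. The process $Z^*$ is c\`adl\`ag before $\tau_\Delta$ and constant from $\tau_\Delta$ on, so it is right-continuous.

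Let $\sigma_k\triangleq\inf(t\colon Z_t^*>k)$. Then
\[
Z^n_{t\wedge\sigma_k}=Z^*_{t\wedge\sigma_k\wedge\tau_n}\le k+Z^*_{t\wedge\sigma_k},
\]
and the right-hand side is integrable by Fatou's lemma. By dominated convergence, $Z^*_{\cdot\wedge\sigma_k}$ is a martingale. In particular $kP(\sigma_k\le t)\le1$, so $\sigma_k\nearrow\infty$ a.s., and $Z^*$ is a local $(\F^P,P)$-martingale.

To pass to $\F^+$, choose $\cF_{q+}$-measurable versions of $Z_q^*$ for rational $q$ and take lower limits from the right, replacing infinite values by $0$. This gives an $\F^+$-adapted process indistinguishable from $Z^*$. It is a local $(\F^+,P)$-martingale, because every $\F^P$-stopping time is a.s.\ equal to an $\F^+$-stopping time, see \cite[Lemma I.1.19]{JS}.

Finally, let $\rho$ be an $\F$-stopping time and $G\in\cF_\rho$. Then $G\cap\{\rho<\tau_n\}\in\cF_{\rho\wedge\tau_n}$. Lemma \ref{lem:change} and optional stopping give
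\[
Q(G\cap\{\rho<\tau_n\})=E^P\big[Z^n_{\tau_n}\1_{G\cap\{\rho<\tau_n\}}\big]=E^P\big[Z^*_\rho\1_{G\cap\{\rho<\tau_n\}}\big].
\]
Since $\tau_n\nearrow\tau_\Delta$, monotone convergence yields \eqref{eq:cmg}.\qed

\begin{remark}
Formula \eqref{eq:cmg} determines the local martingale $Z^*$ up to indistinguishability. Let $J$ be the difference of two such processes. For all $t$ outside a countable set, $J_t=J_{t-}$ a.s., so $J_t$ has an $\cF_t$-measurable version. Then \eqref{eq:cmg} with $\rho=t$ shows that $J_t=0$ a.s.\ on $\{t<\tau_\Delta\}$. By right-continuity and Lemma~\ref{lem:approx}, $J$ vanishes on each $[0,\tau_n]$. After localization, $J$ is a uniformly integrable martingale with $E^P[J_\infty|\cF_{\tau_n}]=0$ for all $n$. These $\sigma$-fields generate $\cF$, so $J=0$.
\end{remark}

\end{document}
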